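\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\level}{\textsc{Level}}

\title{Bounded-Stretch Fault-Tolerant Preservers via Balanced Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bilò et al.~[ITCS 2022] on fault-tolerant distance preservers of bounded stretch. It states that every directed graph with a source $s$ has an efficiently computable subgraph with $2^{O(fk)}n$ edges that, after any $f$ edge failures, retains all distances from $s$ that have grown by at most $k$.

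The original proof builds about $2^k$ auxiliary graphs and applies to each of them the reachability preserver of Baswana, Choudhary, and Roditty [SICOMP 2018]. We use one auxiliary graph and replace the black box by a direct argument. To protect a vertex against $r$ failures, we send $2^r$ units of flow to it, spread evenly, and keep the in-edges that carry flow. The analysis needs only flow conservation and the inequality $1+2+\dots+2^{i-1}<2^i$. Both the size and the construction time improve by a factor of $2^k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A fault-tolerant distance preserver is a subgraph whose distances agree with those of the input graph even after a few edges have failed. For a single source in an unweighted $n$-vertex graph, tolerating $f$ failures may require $\Omega(n^{2-1/(f+1)})$ edges, as shown by Parter and Peleg~\cite{PP16} and Parter~\cite{Parter15}. Bodwin et al.~\cite{BGPW17} gave an upper bound of $\widetilde{O}(fn^{2-1/2^f})$.

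Bilò et al.~\cite{Bilo22} avoided the lower bound by taking the increase in distance as a second parameter. Let $G=(V,E)$ be a directed unweighted graph with source $s$, and write $d(s,v,G)$ for the distance from $s$ to $v$. A subgraph $H$ is an \emph{$(f,k)$-EFT-BFS} if, for all $v\in V$ and all $F\subseteq E$ with $|F|\le f$,
\[
  d(s,v,G-F)\le d(s,v,G)+k
  \quad\Longrightarrow\quad
  d(s,v,H-F)=d(s,v,G-F).
\]
They proved that an $(f,k)$-EFT-BFS with $2^{O(fk)}n$ edges can be computed in time $2^{O(fk)}mn$, where $m=|E|$~\cite[Theorem~6]{Bilo22}. Their explicit bounds are $O(2^{fk+f+k}kn)$ edges and time $O(\min\{2^{fk+f+k},2^kfkn\}\,k^2mn)$. We take this as the main theorem of their paper.\footnote{The paper also contains sensitivity oracles for \textsc{$k$-Path} and \textsc{Vertex Cover}. These have elementary proofs by search trees, sampling, and a degree rule, and we do not revisit them.}

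The original proof classifies replacement paths by the sequence of delays they incur and builds a layered graph for each sequence. The hard step, sparsifying these graphs, is delegated to the reachability preservers of Baswana, Choudhary, and Roditty~\cite{BCR18}. Their construction transforms the graph to out-degree two and then analyzes a sequence of farthest minimum cuts from growing source sets. Later work on flow preservers~\cite{BCDW24} and on the anti-isolation lemma~\cite{HSW25} builds on this method.

The simplest alternative we know of is due to Lokshtanov, Misra, Saurabh, and Zehavi~\cite{LMSZ19}. Their deduction is brief, but it rests on the theorem that bounds and enumerates important separators, which is proved by submodularity, farthest minimum cuts, and branching (see~\cite[Chapter~8]{Cygan15}). For $r$ failures, it gives in-degree $(r+1)4^{r+1}$ in time quadratic in $m$. Used as the black box, it therefore does not recover the bounds above.

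\subsection{Our contribution}
\label{subsec:contribution}

We prove the theorem from first principles, with slightly better bounds.

\begin{theorem}
\label{thm:main}
Let $f,k\ge1$, and let $G$ be a directed graph with $n$ vertices, $m$ edges, and a source $s$. An $(f,k)$-EFT-BFS of $G$ with at most $(k+1)\,2^{fk+f}\,n$ edges can be computed in time $O(\min\{2^{fk+f},n\}\,k^2mn)$.
\end{theorem}

The main simplification is in Section~\ref{sec:flows}, where we give a new proof of the result that~\cite{Bilo22} uses as a black box.

\begin{theorem}[Baswana, Choudhary, and Roditty~\cite{BCR18}]
\label{thm:reach}
Let $r\ge0$, and let $D$ be a directed graph with $n$ vertices, $m$ edges, and a source $s$. In time $O(2^rmn)$ one can compute a subgraph $D^*$ of maximum in-degree at most $2^r$ such that, for every set $F$ of at most $r$ edges, $s$ reaches the same vertices in $D^*-F$ as in $D-F$.
\end{theorem}

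The idea is to spread $2^r$ units of flow evenly on their way from $s$ to a vertex $t$, and to delete the unused in-edges of $t$. Suppose $F$ now separates $t$ from $s$, although a path through a deleted edge avoids $F$. That path offers the flow a way around heavily loaded edges. We show that, as a consequence, the edges of $F$ with load at most $\tau$ together carry at least $\tau$ units, for every $\tau\le2^r$. The choices $\tau=1,2,4,\dots,2^r$ then reveal $r+1$ different edges of $F$. The argument uses no degree reduction, submodularity, or important separators, and not even the max-flow min-cut theorem.

The second simplification is in Section~\ref{sec:preservers}. It suffices to record the time at which a path visits a vertex, so one auxiliary graph replaces the family indexed by delay sequences. The same graph removes the factor $2^k$ from the oracle of~\cite[Theorem~7]{Bilo22}. Below, $\omega$ is the matrix multiplication exponent.

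\begin{corollary}
\label{cor:oracle}
There is a Monte Carlo oracle of size $O(k^2n^2)$, computable in time $O((kn)^\omega)$, that on a query $(v,F)$ with $|F|\le f$ decides with high probability in time $O((fk)^\omega)$ whether $d(s,v,G-F)\le d(s,v,G)+k$.
\end{corollary}

Several of our ingredients have precedents. Evenly spread flows and their chains of cuts go back to Megiddo~\cite{Megiddo74}; see Frank and Murota~\cite{FM19} for the integral case. Our augmentation step follows the monotonicity argument of Edmonds and Karp~\cite{EK72}. Pruning one vertex at a time is the locality argument of~\cite{BCR18}. Copying each edge up to $k+1$ times and projecting a reachability preserver back is the plan of~\cite{Bilo22}, which we carry out on a piece of the time-expanded network of Ford and Fulkerson~\cite{FF62}. To our knowledge, the new step is that a single balanced flow identifies the edges to keep (Lemma~\ref{lem:prune}).

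\section{Reachability Preservers from Balanced Flows}
\label{sec:flows}

In this section, we prove Theorem~\ref{thm:reach}. We first fix a target $t\ne s$ that is reachable from $s$ in $D$, and show how to choose its in-edges.

\subsection{Balanced Flows}

A \emph{flow} of value $N$ assigns a non-negative integer \emph{load} $\ell(e)$ to every edge. The net outflow of $s$ is $N$, flow is conserved at all vertices other than $s$ and $t$, and the out-edges of $t$ have load $0$. There are no capacities. An edge is \emph{used} if its load is positive.

For an integer $\tau\ge1$, let $D_\tau$ be the residual graph that we would get if all capacities were $\tau$. That is, an edge $e=(a,b)$ contributes a \emph{forward arc} $a\to b$ if $\ell(e)<\tau$, and a \emph{backward arc} $b\to a$ if $\ell(e)>0$. Let $X_\tau$ be the set of vertices that can reach $t$ in $D_\tau$. Since $D_1\subseteq D_2\subseteq\cdots$, we have $X_1\subseteq X_2\subseteq\cdots$. By definition, $X_\tau$ is the smallest set that contains $t$ and is entered by no arc of $D_\tau$. In terms of loads, it is the smallest set containing $t$ such that
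\begin{equation}
\label{eq:boundary}
  \text{edges entering $X_\tau$ have load at least $\tau$, and edges leaving $X_\tau$ are unused.}
\end{equation}
We call the flow \emph{balanced} if, for all $\tau\ge1$, every edge whose tail is in $X_\tau$ has load at most $\tau$.

\begin{lemma}
\label{lem:build}
A balanced flow of value $N$ can be computed in time $O(N(n+m+N))$.
\end{lemma}

\begin{proof}
The zero flow is balanced. We increase its value by one in each of $N$ rounds, raising every load by at most one per round.

In a round, we grow a tree directed towards $t$. In stage $\tau=1,\dots,N$, we attach new vertices by arcs of $D_\tau$ for as long as possible. After stage $\tau$, the tree spans $X_\tau$ and lies in $D_\tau$. All loads are still below $N$, so the final tree contains $s$. This is a single graph search and takes time $O(n+m+N)$, if each arc found waits in a bucket for the first stage that may use it.

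Let $P$ be the tree path from $s$ to $t$. For every $\tau$, once $P$ is in $X_\tau$, it stays there and uses only arcs of $D_\tau$. We push one unit along $P$, adding $1$ to the load for each forward arc and subtracting $1$ for each backward arc.

To see that the new flow is balanced, fix $\tau$ and let $X$ be the set $X_\tau$ before the push. The path $P$ never leaves $X$. By~\eqref{eq:boundary}, it can enter $X$ only by a forward arc, which raises the load of an entering edge. So $X$ still satisfies~\eqref{eq:boundary} after the push, and hence contains the new set $X_\tau$. Now take an edge with its tail in $X$. Its old load was at most $\tau$. If the load went up, then $P$ used the edge as a forward arc of $D_\tau$, so the old load was below $\tau$. In both cases, the new load is at most $\tau$.
\end{proof}

\subsection{Deleting Unused In-Edges}

The next lemma is the core of the proof.

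\begin{lemma}
\label{lem:prune}
Given a balanced flow of value $2^r$, let $D'$ be obtained from $D$ by deleting the unused in-edges of $t$. If $|F|\le r$ and $s$ reaches $t$ in $D-F$, then $s$ reaches $t$ in $D'-F$.
\end{lemma}

\begin{proof}
Let $R$ be the set of vertices reachable from $s$ in $D'-F$, and suppose that $t\notin R$. Take a simple $s$-$t$-path $Q$ in $D-F$, with last edge $(u,t)$. No other edge of $Q$ can have been deleted. Thus all vertices of $Q$ except $t$ lie in $R$, and $(u,t)$ is unused. In particular, $u\in X_1$.

Fix $\tau$ with $1\le\tau\le2^r$ and let $Y=R\cap X_\tau$. Then $u\in Y$ and $t\notin Y$. At least $\tau$ units of flow leave $Y$. This is clear if $s\in Y$. Otherwise, $Q$ enters $Y$ by an edge whose tail is in $R$, and therefore not in $X_\tau$. That edge has load at least $\tau$ by~\eqref{eq:boundary}, and flow is conserved in $Y$.

Consider a used edge $e$ that leaves $Y$. By~\eqref{eq:boundary}, its head is in $X_\tau$, and therefore not in $R$. So $e$ is an edge of $D'$ leaving $R$, which means that $e\in F$. Moreover, $\ell(e)\le\tau$ because the flow is balanced. We have shown that
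\begin{equation}
\label{eq:light}
  \sum_{e\in F,\ \ell(e)\le\tau}\ell(e)\;\ge\;\tau
  \qquad\text{for all } 1\le\tau\le2^r.
\end{equation}

We now pick distinct edges $e_0,\dots,e_r\in F$ with $\ell(e_i)\le2^i$. The edges $e_0,\dots,e_{i-1}$ carry at most $2^i-1$ units in total, so~\eqref{eq:light} with $\tau=2^i$ provides a further edge $e_i$. This contradicts $|F|\le r$.
\end{proof}

It remains to treat all targets in turn.

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
If $2^r\ge m$, we output $D$. Otherwise, we discard the in-edges of $s$ and all vertices that $s$ cannot reach, which leaves at most $m+1$ vertices. For each $t\ne s$, we compute a balanced flow of value $2^r$ in the current graph and delete the unused in-edges of $t$. This takes time $O(2^rm)$ by Lemma~\ref{lem:build} and leaves $t$ with in-degree at most $2^r$.

For $|F|\le r$, no such step changes the set of vertices that $s$ reaches while avoiding $F$. Indeed, a simple path from $s$ that avoids $F$ is affected only if it visits $t$. In that case, Lemma~\ref{lem:prune} replaces the part up to $t$, and the remainder contains no in-edge of $t$.
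\end{proof}

\section{Distance Preservers of Bounded Stretch}
\label{sec:preservers}

We now turn distances into reachability. Vertices that $s$ cannot reach in $G$ are irrelevant, and we remove them. Let $\level(v)=d(s,v,G)$. The auxiliary graph $\G$ has source $s^0$ and is defined as follows.
\begin{itemize}
  \item For each $v\in V$ and each integer $i$ with $\level(v)\le i\le\level(v)+k$, it has a vertex $v^i$.
  \item For each $(a,b)\in E$, it has the edge $(a^i,b^{i+1})$ whenever both endpoints exist. We call this edge a \emph{copy} of $(a,b)$.
\end{itemize}
Every vertex and every edge has at most $k+1$ copies. For $F\subseteq E$, let $\F$ be the set of all copies of edges in $F$. Dropping the superscripts \emph{projects} a path from $s^0$ to $v^i$ in $\G-\F$ to an $s$-$v$-walk of length $i$ in $G-F$. The converse holds as well.

\begin{lemma}
\label{lem:lift}
If $G-F$ has an $s$-$v$-walk of length $i\le\level(v)+k$, then $s^0$ reaches $v^i$ in $\G-\F$.
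\end{lemma}

\begin{proof}
Let $x$ be the vertex of the walk after $j$ steps. Then $\level(x)\le j$ and $\level(v)\le\level(x)+i-j$. The latter gives $j\le\level(x)+k$. Hence $x^j$ exists for every $j$, and these vertices form the desired path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=f(k+1)$. If $2^r\ge n$, we output $G$, which has at most $n^2\le2^rn$ edges. Otherwise, we apply Theorem~\ref{thm:reach} to $\G$ and obtain a subgraph $\H$ in time $O(2^rk^2mn)$. Let $H$ consist of the edges of $G$ that have a copy in $\H$. There are at most $(k+1)2^rn$ of them.

Suppose that $|F|\le f$ and that $i=d(s,v,G-F)$ is at most $\level(v)+k$. By Lemma~\ref{lem:lift}, $s^0$ reaches $v^i$ in $\G-\F$. As $|\F|\le r$, it also does so in $\H-\F$. Projecting such a path gives $d(s,v,H-F)\le i$. Equality holds since $H$ is a subgraph of $G$.
\end{proof}

The same bounds hold for vertex failures. We split each vertex of $\G$ into an entry and an exit joined by an edge, so that a failing vertex of $G$ again amounts to $k+1$ failing edges.

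Finally, we derive the oracle. As in~\cite{Bilo22}, we use the Monte Carlo reachability oracle of van den Brand and Saranurak~\cite{BS19}, which played no role above. It preprocesses an $n$-vertex directed graph in time $O(n^\omega)$ and stores $O(n^2)$ words. Given two vertices and a set of $q\ge1$ deleted edges, it decides with high probability in time $O(q^\omega)$ whether the first vertex still reaches the second.

\begin{proof}[Proof of Corollary~\ref{cor:oracle}]
For each $v\in V$, we add to $\G$ a sink $v^*$ with an edge from every copy of $v$. By Lemma~\ref{lem:lift} and projection, $d(s,v,G-F)\le\level(v)+k$ holds if and only if $s^0$ reaches $v^*$ after the deletion of $\F$. We store the levels and the reachability oracle of this graph, which has at most $(k+2)n$ vertices. A query lists the at most $f(k+1)$ edges of $\F$ and calls the reachability oracle once.
\end{proof}

\end{document}
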